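\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbf G}
\newcommand{\M}{\mathbf M}
\newcommand{\Le}{\mathcal L}
\newcommand{\He}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title[Pseudoconcave CR submanifolds of compact complex manifolds]
{Pseudoconcave CR submanifolds and a Lefschetz theorem for arbitrary compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact complex manifold $\G$ of dimension $n$ contains compact generic $q$-pseudoconcave CR submanifolds of codimension $m$ whenever $q\le n/2-m-4\sqrt n$. For $q$ up to half of this bound they can be chosen so that their $\bar\partial_{\M}$-cohomology in degrees less than $q$ is the Dolbeault cohomology of $\G$. No algebraic or K\"ahler hypothesis is needed. If $\G$ is K\"ahler, it contains compact Levi nondegenerate hypersurfaces of every signature.
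\end{abstract}

\maketitle

\section{Introduction.}

Let $\G$ be a connected complex manifold of dimension $n$. A smooth real submanifold $\M\subset\G$ of codimension $m$ is called generic if it has local equations
$$\rho_1=\dots=\rho_m=0,\qquad \partial\rho_1\wedge\dots\wedge\partial\rho_m\ne0 .$$
For a real function $\rho$ and a vector $v$ of type $(1,0)$ we write
$$\Le\rho(v)=\sum_{i,j}\frac{\partial^2\rho}{\partial z_i\partial\bar z_j}\,v_i\bar v_j$$
for the Levi form. On vector functions $\partial$ and $\Le$ act componentwise, and a dot denotes the bilinear scalar product. The manifold $\M$ is $q$-pseudoconcave if, at every point and for every $\theta\in\R^m\setminus0$, the form $\theta\cdot\Le\rho$ has $q$ positive eigenvalues on $\ker\partial\rho$. Here and below, numbers of eigenvalues are lower bounds. Replacing $\theta$ by $-\theta$, we see that necessarily
\begin{equation}\label{trivial}
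2q\le n-m .
\end{equation}

The operator $\bar\partial_{\M}$ on a compact $q$-pseudoconcave submanifold is well understood in degrees less than $q$. This paper addresses two questions that the estimates do not answer: which manifolds $\G$ contain such submanifolds, and how much of $\G$ can be recovered from $\bar\partial_{\M}$.

Two more definitions are needed. An open subset of $\G$ is $(n-r)$-complete \cite{AG} if it has a smooth exhaustion function whose Levi form has $r+1$ positive eigenvalues everywhere. The basic example is the complement of an $r$-dimensional complete intersection in a projective manifold.

A nonempty compact hypersurface $\M$ in a compact $\G$ will be called a splitting of type $(p,q)$ if it is the common boundary of two disjoint open sets $\G_\pm$ with union $\G\setminus\M$, and these have defining functions $\rho_\pm$ such that $\Le\rho_-$ has $p+1$ positive eigenvalues on all of $\overline\G_-$ and $\Le\rho_+$ has $q+1$ on all of $\overline\G_+$. The Levi form of $\M$ then has $p$ eigenvalues of one sign and $q$ of the other. The functions $-\log(-\rho_\pm)$ show that $\G_-$ is $(n-p)$-complete and $\G_+$ is $(n-q)$-complete.

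Our main result is the following.

\begin{theorem}\label{Main}
Let $\G$ be any compact complex manifold of dimension $n$. Let $m,q\ge1$ and $0\le r\le q$ satisfy
$$2(m+q+r)\le n-8\sqrt n .$$
Then $\G$ contains a nonempty compact generic $q$-pseudoconcave submanifold $\M$ of codimension $m$ whose complement is $(n-r)$-complete. The pair $(\G,\M)$ is $r$-connected, and for every holomorphic vector bundle $E$ on $\G$ restriction gives isomorphisms
\begin{equation}\label{Lef}
H^{0,j}_{\bar\partial}(\G,E)\cong H^{0,j}_{\bar\partial_{\M}}(\M,E),\qquad 0\le j<r .
\end{equation}
\end{theorem}

For $r=0$ and $m=o(n)$ the range of $q$ is asymptotically optimal by \eqref{trivial}. For $r=q$ the manifold $\M$ plays the role of a $q$-dimensional complete intersection, although $\G$ may have no proper analytic subsets of positive dimension. For hypersurfaces both features can be had at once.

\begin{theorem}\label{Split}
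A compact complex manifold $\G$ of dimension $n$ has a splitting of type $(p,q)$, where $p,q\ge0$, in each of the following cases:
\begin{itemize}
\item[(a)] $p+q\le n-8\sqrt n$;
\item[(b)] $2p+4q+7\le n$;
\item[(c)] $\G$ is K\"ahler and $p+q=n-1$.
\end{itemize}
For any splitting of type $(p,q)$, the last sentence of theorem~\ref{Main} holds with $r=\min(p,q)$.
\end{theorem}

In case (c) the hypersurface is Levi nondegenerate of signature $(p,q)$. By (b), every compact complex manifold of dimension at least $13$ contains a compact $1$-pseudoconcave hypersurface.

For noncompact $\G$ there are obstructions: for example, the maximum principle excludes Stein manifolds. Up to a constant factor, the only condition turns out to be concavity in the sense of Andreotti and Grauert.

\begin{theorem}\label{Open}
Let $m\ge2$ and $q\ge1$. Suppose that $\G$ contains a relatively compact domain $D$ with smooth nonempty boundary whose Levi form has $Q$ negative eigenvalues at every point. If $Q\ge24(q+m)$, then $\G$ contains a nonempty compact generic $q$-pseudoconcave submanifold of codimension $m$. Conversely, if $\G$ contains such a submanifold, then it contains such a domain with $Q=q$.
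\end{theorem}

The theory of pseudoconcave CR manifolds of higher codimension goes back to I.~Naruki \cite{Na}, G.~M.~Henkin \cite{H}, R.~A.~Airapetyan and G.~M.~Henkin \cite{AH}, and M.~Nacinovich \cite{N}; see also \cite{HN}. P.~L.~Polyakov \cite{P} obtained a homotopy formula, up to a compact operator, with sharp estimates in the Lipschitz scale, under a stronger concavity condition stated in terms of the real Hessian. Global formulas with sharp anisotropic estimates under the Levi form condition used here are due to C.~Laurent-Thi\'ebaut \cite{L}.

In these works $\M$ is given in advance. The compact examples that we know of depend on a special structure of the ambient manifold. They include intersections of real quadrics in projective space, orbits of real forms in flag manifolds \cite{AMN}, and boundaries of tubes around complex submanifolds with suitably curved normal bundle \cite{Ba}, \cite{Sc}. Such tubes give theorem~\ref{Split}(c) for projective $\G$. For K\"ahler $\G$, case (c) is a short application of the approximately holomorphic technique of S.~K.~Donaldson \cite{D}, in the form given to it by D.~Auroux \cite{Au}. That technique requires a symplectic form taming the complex structure, and so does not apply to general $\G$.

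We proceed instead by constructing functions on an abelian variety whose real Hessians have many eigenvalues of each sign. We pull them back by a rapidly varying map that need not be approximately holomorphic. In codimension $m>1$ the resulting zero sets may fail to be generic. We replace them by bundles of small products of spheres, and make these generic by M.~Gromov's convex integration \cite{G}, carried out along the fibers only so that concavity survives.

We do not know whether the term $\sqrt n$ can be removed, or whether every compact complex manifold of dimension $3\le n\le12$ contains a compact $1$-pseudoconcave hypersurface.

\section{Construction of model functions.}\label{Model}

Let $A=\C^g/\Lambda$ be an abelian variety. For a function $f$ on $A$ or $\C^g$ we denote by $\He f$ its real Hessian in linear coordinates. We use the same symbol for the hermitian extension of this form to $\R^{2g}\otimes\C$, which has the same signature. Case (a) of theorem~\ref{Split} rests on the following proposition.

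\begin{proposition}\label{Saddle}
For every integer $0\le N\le g$ there is $f\in C^\infty(A)$ such that $\He f$ has $g+N-3\sqrt g-3$ positive eigenvalues wherever $f\le0$, and $g-N-3\sqrt g-3$ negative eigenvalues wherever $f\ge0$.
\end{proposition}

Fix a hermitian holomorphic line bundle on $A$ with constant positive curvature, whose sections generate $2$-jets at every point. A high power of an ample bundle will do. Near $x\in A$ there is a holomorphic frame whose squared norm at $x+w$ is $e^{-h(w)}$, with $h$ a fixed positive hermitian form. In this frame we expand sections $s_1,\dots,s_{g+1}$ as
$$s_i(x+w)=s_i(x)+\ell_i(w)+B_i(w)+O(|w|^3),$$
with $\ell_i$ linear and $B_i$ quadratic. The part of order two in the Taylor expansion of $|s_i|^2$ is then
\begin{equation}\label{Taylor}
2\re\big(\overline{s_i(x)}B_i(w)\big)+|\ell_i(w)|^2-|s_i(x)|^2h(w).
\end{equation}
We put $K_j=K_j(x)=\bigcap_{i\le j}\ker\ell_i$ and $B_\lambda=\sum\lambda_iB_i$. Recall that the real part of a complex quadratic form of rank $d$ has signature $(d,d)$.

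\begin{lemma}\label{Generic}
The sections can be chosen so that for all $x\in A$ and $1\le j\le g+1$:
\begin{itemize}
\item[(i)] if $s_1(x)=\dots=s_j(x)=0$, then $\ell_1,\dots,\ell_j$ are independent; in particular the $g+1$ sections have no common zero;
\item[(ii)] $\dim K_j\le g-j+\sqrt g+1$;
\item[(iii)] for every $\lambda\in\C^{g+1}\setminus0$ the rank of $B_\lambda$ on $K_j$ is at least $\dim K_j-2\sqrt g$.
\end{itemize}
\end{lemma}

\begin{proof}
Evaluation of $2$-jets is surjective. By Sard's theorem, almost every choice of sections therefore avoids a stratum of jets whose complex codimension exceeds the complex dimension of the space of parameters. This dimension is $g$ for the parameter $x$, and $2g$ for $(x,[\lambda])$.

Failure of (i) has codimension $g+1$. The condition $\dim K_j=g-j+e$ has codimension $e(g-j+e)\ge e(e-1)$, so it occurs only for $e\le\sqrt g+1$. For given $\ell_1,\dots,\ell_j$ and $\lambda$, the form $B_\lambda|_{K_j}$ is arbitrary, and nullity $t$ has codimension $t(t+1)/2$. Hence it occurs only for $t\le2\sqrt g$.
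\end{proof}

We fix such sections from now on.

\begin{lemma}\label{Tube}
Let $s=(s_1,\dots,s_N)$, where $1\le N\le g$. Then $\He|s|^2$ has $2N$ positive eigenvalues near $\{s=0\}$, and $\He(-\log|s|^2)$ has $g-N+1$ positive eigenvalues on $\{s\ne0\}$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{Taylor} and lemma~\ref{Generic}(i). The Levi form of $-\log|s|^2$ equals $h$ on $\{w:(\ell_1(w),\dots,\ell_N(w))\in\C s(x)\}$, which has dimension at least $g-N+1$. A real Hessian has at least as many positive eigenvalues as the Levi form, because a real subspace of $\C^d$ of dimension greater than $d$ contains a complex line.
\end{proof}

\begin{proof}[Proof of proposition~\ref{Saddle}]
Put
$$f=\sum_{i=1}^{g+1}\alpha_i|s_i|^2,\qquad
\alpha_i=1\ \ (i\le N),\qquad \alpha_i=(-\epsilon)^{i-N}\ \ (i>N).$$
We claim that for small $\epsilon>0$ and $\sigma=\pm1$, the form $\sigma\He f$ has $g+\sigma N-3\sqrt g-3$ positive eigenvalues wherever $\sigma f\le0$. Suppose that for one $\sigma$ this fails at points $x_\epsilon\to x$, along a sequence $\epsilon\to0$. We pass to subsequences freely.

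Let $\lambda^\epsilon_i=\alpha_i\overline{s_i(x_\epsilon)}$ and $\mu=|\lambda^\epsilon|>0$. We may assume that $\lambda^\epsilon/\mu\to\lambda$ and that each ratio $|\alpha_i|/\mu$ has a limit in $[0,\infty]$. Let $j$ be the last index for which the limit is nonzero. Since $\mu\le C|\alpha_1|$, we have $j\ge\max(N,1)$. Set
$$J=\{i\le j:\ \sigma\alpha_i>0,\ |\alpha_i|/\mu\to\infty\}.$$
For $N<i<j$ the ratio tends to infinity and the signs alternate. If $\sigma=1$, then $f\le0$ gives $\sum_{i\le N}|s_i|^2\le C\epsilon$. In this case $\mu\to0$, and $J$ also contains $1,\dots,N$. For either sign we obtain
\begin{equation}\label{Jcount}
2|J|\ge j+\sigma N-2 .
\end{equation}

Let $W_\epsilon$ be the common kernel at $x_\epsilon$ of the $\ell_i$ with $i\le j$, $i\notin J$. We may assume that $W_\epsilon\to W$ in a Grassmannian. Then $d=\dim W\ge g-j+|J|$. Use \eqref{Taylor} and $-\sigma fh\ge0$. For any fixed $T$ we get, on $W_\epsilon$,
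$$\frac{\sigma}{2\mu}\He f(w)\ge2\sigma\re B_\lambda(w)+T\sum_{i\in J}|\ell_i(w)|^2-o(1)|w|^2 ,$$
where $B_\lambda$ and $\ell_i$ are taken at $x$.

The kernel of $\sum_J|\ell_i|^2$ in $W$ is a subspace $K\subset K_j(x)$, of dimension $d'$ say. Restriction to a hyperplane lowers the rank of a quadratic form by at most two. So $B_\lambda|_K$ has rank at least $2d'-\dim K_j-2\sqrt g$, and $\sigma\re B_\lambda$ is positive on a real subspace of $K$ of at least this dimension. Add to that subspace a complement of $K$ in $W$. For large $T$ the form $2\sigma\re B_\lambda+T\sum_J|\ell_i|^2$ is positive definite on the sum. The real dimension of the sum is at least
$$2d-\dim K_j-2\sqrt g\ \ge\ g-j+2|J|-3\sqrt g-1\ \ge\ g+\sigma N-3\sqrt g-3,$$
by lemma~\ref{Generic}(ii) and \eqref{Jcount}. This contradicts the choice of $x_\epsilon$.
\end{proof}

\section{Construction of splittings.}\label{Splittings}

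We regard a smooth map $F:\G\to\C^g$ as a system of $2g$ real functions. Thus $\partial F$ is a complex linear map from vectors of type $(1,0)$ to $\R^{2g}\otimes\C$. The next proposition turns Hessians on $A$ into Levi forms on $\G$.

\begin{proposition}\label{Transfer}
Let $2g\le n$ and $c=\lfloor\sqrt n\rfloor$. If $n\ge4g-3$, one may take $c=1$ instead.
\begin{itemize}
\item[(i)] There is a smooth $F:\G\to\C^g$ such that $\partial F$ has rank at least $2g-c$ everywhere, and rank $2g$ on a dense set.
\item[(ii)] Let $\G$ be compact, and let $\varphi_k:\G\to\C^g$ be smooth maps with
\begin{equation}\label{osc}
k^{-1}d\varphi_k\to dF\quad\text{in }C^1 .
\end{equation}
If $\He f$ has $d$ positive eigenvalues at every point of a compact set $Z\subset A$, then for large $k$ the form $\Le(f\circ\varphi_k)$ has $d-c$ positive eigenvalues at every point that $\varphi_k$ maps to $Z$ modulo $\Lambda$.
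\end{itemize}
\end{proposition}

\begin{proof}
Every complex linear map occurs as $\partial F$ for exactly one real differential $dF$. Those of rank $2g-e$ form a stratum of real codimension $2e(n-2g+e)$. By Thom's transversality theorem, a generic $F$ is transverse to all these strata, and so meets only those with $e(n-2g+e)\le n$. This gives (i).

For any smooth $\varphi$ the chain rule reads
\begin{equation}\label{chain}
\Le(f\circ\varphi)(v)=\He f(\partial\varphi(v))+df(\Le\varphi(v)).
\end{equation}
Suppose that $z_k\to z$ and that $\varphi_k(z_k)\to x\in Z$ modulo $\Lambda$. Then the forms $k^{-2}\Le(f\circ\varphi_k)$ at $z_k$ converge to the pullback of $\He f(x)$ by $\partial F(z)$. The limit has $d-c$ positive eigenvalues, and (ii) follows by compactness.
\end{proof}

\begin{proof}[Proof of theorem~\ref{Split}]
We construct the splittings here. The last assertion is proved in section~\ref{Cohomology}.

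(a) We have $n\ge64$, and by symmetry we may assume $p\ge q$. Take $g=\lfloor n/2\rfloor$, $N=\lfloor(p-q)/2\rfloor$, and $f$ from proposition~\ref{Saddle}. Its two estimates persist on $\{f\le\delta\}$ and $\{f\ge-\delta\}$ for some $\delta>0$. Also
$$\max(p-N,\,q+N)+1\le\frac{n+3}2-4\sqrt n\le g-3\sqrt g-3-\sqrt n .$$
For large $k$, the Levi form of $u=f\circ(kF)$ therefore has $p+1$ positive eigenvalues on $\{u\le\delta\}$ and $q+1$ negative eigenvalues on $\{u\ge-\delta\}$. A Levi form has no positive eigenvalue at a maximum. Hence $\max u>\delta$, and likewise $\min u<-\delta$. Choose a regular value $t\in(-\delta,\delta)$ and put $\rho_-=u-t$, $\rho_+=t-u$.

(b) Take $N=\lceil p/2\rceil+1$ and $g=N+q+1$. Then $n\ge4g-3$, so we may use $c=1$. Let $u=|s|^2\circ(kF)$, with $s$ as in lemma~\ref{Tube}. Fix a small $\delta>0$ and take $k$ large. Then $\Le u$ has $2N-1\ge p+1$ positive eigenvalues on $\{u\le2\delta\}$, and $\Le(-\log u)$ has $g-N=q+1$ on $\{u\ge\delta\}$. As before, $\max u>2\delta$ and $\min u<\delta$. For a regular value $t\in(\delta,2\delta)$ put $\rho_-=u-t$, $\rho_+=\log(t/u)$.

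(c) Let $\omega$ be a K\"ahler form. Integral classes form a full lattice in the space of real harmonic $2$-forms. So there are closed forms $\Omega_k$ with $[\Omega_k/2\pi]$ integral and $\Omega_k-k\omega$ bounded in every $C^j$ norm. Choose hermitian line bundles $L_k$ with unitary connections of curvature $-i\Omega_k$. They are asymptotically very ample in the sense of \cite[Definition 2.1]{Au}.

Theorem 1.1 of \cite{Au}, applied to the zero section, gives constants $C,\eta>0$ and, for each large $k$, a section $s$ of $\C^{p+1}\otimes L_k$ with the following properties in the metric $k\omega$:
$$|s|+|\nabla s|\le C,\qquad |\bar\partial s|+|\nabla\bar\partial s|\le Ck^{-1/2},$$
and wherever $|s|\le\eta$, the $(1,0)$ part $\partial s$ of $\nabla s$ is surjective with singular values at least $\eta$. Commuting covariant derivatives, we find
$$\Le|s|^2(v)=|\partial s(v)|^2-|s|^2|v|^2+O(k^{-1/2})|v|^2 .$$
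On $\{|s|\le\eta/2\}$ this form is positive on $(\ker\partial s)^\perp$, which has dimension $p+1$. On $\{|s|\ge\eta/2\}$ we get
$$\Le(-\log|s|^2)(v)=(1+O(k^{-1/2}))|v|^2\quad\text{if }\partial s(v)\in\C s,$$
and these $v$ form a space of dimension at least $n-p=q+1$. As before, $\min|s|<\eta/2<\max|s|$. The level $|s|=\eta/2$ is regular because $\nabla s$ is surjective there, and it is the required splitting.
\end{proof}

\section{Removal of complex points.}\label{Removal}

In higher codimension the maps $\varphi_k$ produce equations $\Phi=0$ for which $\partial\Phi$ may drop rank. We need a notion of concavity that allows this.

Let $U\subset\G$ be open and $l\le n$. We call a smooth map $\Phi:U\to\R^l$ $q$-concave at $z$ if, for every $\theta\in\R^l\setminus0$, the form $\theta\cdot\Le\Phi$ has $q$ positive eigenvalues on every $(n-l)$-dimensional subspace of $\ker\partial\Phi(z)$. Since spheres and Grassmannians are compact, this is an open condition on the $2$-jet of $\Phi$. For the defining map of a generic submanifold it means $q$-pseudoconcavity.

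Let $m\ge2$ and $l=a+b+m$, where $a,b\ge1$ and $b$ is odd. For $y=(y_1,y_2,y_3)$ in $\R^l=\R^{a+1}\times\R^{b+1}\times\R^{m-2}$ put
$$\Gamma(y)=(|y_1|^2-1,\ |y_2|^2-1,\ y_3)\in\R^m,\qquad \Sigma=\Gamma^{-1}(0)=S^a\times S^b .$$
Let $V_0$ be the $m$-dimensional span of $\R^{m-2}$ and the first two basis vectors $e_1,e_2$ of $\R^{a+1}$.

We call $\Phi$ admissible if $\M_0=\Phi^{-1}(0)$ is compact and nonempty, $d\Phi$ is surjective on $\M_0$, and $\xi\cdot\partial\Phi\ne0$ on $\M_0$ for all nonzero $\xi\in V_0\otimes\C$. The $1$-jets violating the last condition have real codimension $l+2(n-m+1)$. For $l\ge2m$ this exceeds $2n$, so the last two conditions can be achieved by an arbitrarily small perturbation.

\begin{proposition}\label{Remove}
Let $\Phi$ be admissible and $q$-concave along $\M_0$. Then $U$ contains a nonempty compact generic $q$-pseudoconcave submanifold $\M$ of codimension $m$.

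Suppose in addition that $U=\G$ is compact, $r<q$, $\operatorname{rank}\partial\Phi\ge l-c$ on $\M_0$, $\min(a,b)\ge r+c$, and $\Le(-\log|\Phi|^2)$ has $r+1$ positive eigenvalues off $\M_0$. Then $\M$ can be chosen with $(n-r)$-complete complement.
\end{proposition}

The manifold $\M$ will be a bundle over $\M_0$ with very small fibers. The first lemma shows that its concavity does not depend on the shape of the fibers.

\begin{lemma}\label{Rescale}
Let $\Phi$ vanish and be $q$-concave at $z_0$. Let $T(z,y)$ be a smooth map to $\R^d$, $d\ge1$, with $T_y(z_0,y_0)$ surjective. Then
$$\Psi(z)=\epsilon\,T(z,\Phi(z)/\epsilon),\qquad\epsilon>0,$$
is $q$-concave at $z$ whenever $(\epsilon,z,\Phi(z)/\epsilon)$ is close enough to $(0,z_0,y_0)$.
\end{lemma}

\begin{proof}
We have $\partial\Psi=T_y\partial\Phi+O(\epsilon)$. Complete $T_y(z_0,y_0)$ to an invertible matrix by a block $P$ of $l-d$ rows. A subspace $S\subset\ker\partial\Psi$ of dimension $n-d$ contains a subspace $S'$ of dimension $n-l$ on which $P\partial\Phi=0$. For unit vectors $v\in S'$ we have $\partial\Phi(v)=O(\epsilon)$, and hence
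$$\Le\Psi(v)=T_y\Le\Phi(v)+O\big(\epsilon+|\partial\Phi(v)|+\epsilon^{-1}|\partial\Phi(v)|^2\big)=T_y\Le\Phi(v)+O(\epsilon).$$
Along a sequence of counterexamples with $|\theta|=1$, we may assume that $S'$ converges to a subspace of $\ker\partial\Phi(z_0)$, and that $\theta T_y$ converges to a nonzero vector. This contradicts the $q$-concavity of $\Phi$.
\end{proof}

The second lemma chooses the fibers. Its proof is a fiberwise version of Gromov's argument for directed embeddings; compare \cite[\S19.4]{EM}. We use the following theorem \cite[\S2.4]{G}, \cite[Theorem 18.4.1]{EM}.

Consider an open condition on the $1$-jets of sections of a vector bundle. A principal subspace consists of the jets with a given value and a given derivative along a tangent hyperplane. The condition is called ample if, in every principal subspace, each component of the set of allowed jets has the whole subspace as its convex hull; the empty set is permitted. The theorem says that if an open ample condition is satisfied by a continuous field of jets over a section, then it is satisfied by the actual jets of some smooth section arbitrarily $C^0$-close to that section.

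\begin{lemma}\label{Fibers}
Let $\Phi$ be admissible, and for $z\in\M_0$ put $R_z=\{\xi\in\C^l:\xi\cdot\partial\Phi(z)=0\}$. There is a smooth family of diffeomorphisms $\chi_z$ of $\R^l$, $z\in\M_0$, equal to the identity outside a fixed ball, such that no nonzero $\xi\in R_z$ annihilates a tangent space of $\Sigma_z=\chi_z^{-1}(\Sigma)$.
\end{lemma}

\begin{proof}
The normal space of $\Sigma$ is spanned by $y_1$, $y_2$ and $\R^{m-2}$. Since $b$ is odd, we can identify $\R^{b+1}$ with a complex vector space. Rotate the first vector of this frame to $iy_2$ and then to $e_1$; afterwards rotate the second vector to $e_2$. This deforms the normal frame to a constant frame of $V_0$. By homotopy lifting, we obtain rotations $O_t(y)$, $0\le t\le1$, such that $O_1=I$ and $O_0(y)$ takes the normal space at $y$ to $V_0$. Extend them to a tubular neighborhood $B$ of $\Sigma$ by the retraction.

For a smooth family of submanifolds $\Sigma_z\subset B$ consider the condition
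\begin{itemize}
\item[$(C_t)$] for $z\in\M_0$ and $y\in\Sigma_z$, no nonzero element of $O_t(y)^{-1}R_z$ annihilates $T_y\Sigma_z$.
\end{itemize}
The constant family $\Sigma$ satisfies $(C_0)$ by admissibility. We have to reach $(C_1)$.

Suppose that a family satisfies $(C_t)$ and that $\|O_{t'}^{-1}O_t-I\|<1/2$ on $B$. Small sections of the fiberwise normal bundle over the total space of the family define nearby families. For these, $(C_{t'})$ is an open condition on $1$-jets. The planes $O_{t'}^{-1}O_tT_y\Sigma_z$ are graphs over $T_y\Sigma_z$, and they give a field of jets over the zero section that satisfies the condition.

Let us check ampleness. If the hyperplane defining a principal subspace contains the tangent space of the fiber, the condition is constant on that subspace. Otherwise the tangent planes of the fibers run through $\tau+\R(e+\nu)$, $\nu\in V$, for a fixed decomposition $\R^l=\tau\oplus\R e\oplus V$. Consider the elements of $O_{t'}(y)^{-1}R_z$ that annihilate $\tau$. If only $0$ does so, all $\nu$ are allowed. If they form a space of dimension at least two, no $\nu$ is allowed. In the remaining case they are the multiples of one vector $\xi$, and the forbidden set is $\{\nu:\xi\cdot(e+\nu)=0\}$.

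Since $d\Phi$ is surjective, $R_z$ contains no nonzero real vector. So $\xi$ maps $\R^l$ onto $\C$. If $\xi\cdot V=\C$, the forbidden set is an affine subspace of codimension two. Otherwise $\xi\cdot e\notin\xi\cdot V$, and the forbidden set is empty. Thus the condition is ample.

Gromov's theorem gives a family satisfying $(C_{t'})$. Being the graph of a small section, it is the image of the old family under a compactly supported diffeomorphism of $\M_0\times B$ that preserves $z$. Finitely many such steps prove the lemma.
\end{proof}

\begin{proof}[Proof of proposition~\ref{Remove}]
Choose a retraction $\pi$ onto $\M_0$ such that $(\pi,\Phi)$ identifies a neighborhood of $\M_0$ with the product of $\M_0$ and a ball. In this neighborhood put
$$T(z,y)=\Gamma(\chi_{\pi(z)}(y)),\qquad\Psi(z)=\epsilon\,T(z,\Phi(z)/\epsilon),\qquad\M=\Psi^{-1}(0).$$
For small $\epsilon$ the set $\M$ is compact and diffeomorphic to $\M_0\times\Sigma$. For $z\in\M_0$ and $y\in\Sigma_z$, the rows of $T_y$ form a basis of the normal space of $\Sigma_z$. Lemma~\ref{Fibers} therefore says that $T_y\partial\Phi$ has rank $m$. Since $\partial\Psi=T_y\partial\Phi+O(\epsilon)$, the manifold $\M$ is generic for small $\epsilon$. It is $q$-pseudoconcave by lemma~\ref{Rescale} and compactness.

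For the second part, note that the radial derivative of $|\Gamma|^2$ is positive for $|y|\ge2$. Choose $C$ with $C|y|^2\ge|\Gamma|^2$ on $2\le|y|\le3$. A monotone radial cutoff gives a function $\beta$ that equals $|\Gamma|^2$ for $|y|\le2$, equals $C|y|^2$ for $|y|\ge3$, and has no critical points with $|y|\ge2$. At a critical point of $\beta$ outside $\Sigma$ we have $y_1=0$ or $y_2=0$. The Hessian of $-\log\beta$ there has $\min(a,b)+1$ positive eigenvalues. Put
$$\rho(z)=-\log\Big(C^{-1}\epsilon^2\beta\big(\chi_{\pi(z)}(\Phi(z)/\epsilon)\big)\Big).$$
For some $R$ independent of $\epsilon$, this equals $-\log|\Phi|^2$ when $|\Phi|\ge R\epsilon$. We extend it by the latter function and obtain an exhaustion of $\G\setminus\M$.

It remains to find $r+1$ positive eigenvalues of $\Le\rho$ on $\{|\Phi|\le R\epsilon\}\setminus\M$ for small $\epsilon$. By compactness, it suffices to consider sequences with $(\epsilon,z,\Phi(z)/\epsilon)\to(0,z_0,y_0)$. Let $y^*=\chi_{z_0}(y_0)$. There are three cases.

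If $y^*\in\Sigma$, then $\rho=-\log|\Psi|^2+\log C$ near $z$. On $\ker\partial\Psi$ its Levi form is $-2|\Psi|^{-2}\Psi\cdot\Le\Psi$, which has $q\ge r+1$ positive eigenvalues by lemma~\ref{Rescale}.

If $y^*\notin\Sigma$ is not critical for $\beta$, we apply the same lemma with $d=1$ to $-\log\beta(\chi_{\pi(z)}(y))$.

If $y^*\notin\Sigma$ is critical, then $\epsilon^2\Le\rho$ converges to the pullback by $\partial\Phi(z_0)$ of the Hessian of $-\log(\beta\circ\chi_{z_0})$ at $y_0$. The limit has $\min(a,b)+1-c\ge r+1$ positive eigenvalues.
\end{proof}

\section{Construction of $\M$.}\label{Construction}

By proposition~\ref{Remove}, it is now enough to produce concave maps. Let $s=(s_1,\dots,s_N)$, where $1\le N\le g$. Lift the line bundle to $\C^g$ and choose a smooth unitary trivialization. Then $s$ becomes a map $\tilde s:\C^g\to\R^{2N}$ with $|\tilde s|=|s|$. Its zero set $Y$ is nonempty by ampleness of the bundle, and $d\tilde s$ is surjective along $Y$.

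Let $F$ and $c$ be as in proposition~\ref{Transfer}, let $\varphi_k$ satisfy \eqref{osc} on compact sets, and put
$$\Phi=\tilde s\circ\varphi_k,\qquad q_0=g-N-2\sqrt g-c .$$

\begin{lemma}\label{Concave}
On any compact subset of $\G$, the following hold for large $k$, with $\delta>0$ independent of $k$.
\begin{itemize}
\item[(i)] Where $\Phi=0$, the rank of $\partial\Phi$ is at least $2N-c$. For each unit $\theta\in\R^{2N}$, every $(n-2N)$-dimensional subspace of $\ker\partial\Phi$ contains a subspace of dimension at least $q_0$ on which $\theta\cdot\Le\Phi(v)\ge\delta k^2|v|^2$.
\item[(ii)] Where $\Phi\ne0$, the form $\Le(-\log|\Phi|^2)$ has $q_0$ positive eigenvalues.
\end{itemize}
\end{lemma}

\begin{proof}
The rank bound follows from that for $\partial F$. Let $x=\varphi_k(z)$, and let $v$ satisfy $\partial\varphi_k(v)\in K_N(x)\otimes_{\R}\C$. If $s(x)=0$, these are exactly the vectors in $\ker\partial\Phi$. In that case $s$ vanishes to second order along $K_N(x)$, so derivatives of the trivialization do not contribute. Formula \eqref{chain} gives
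\begin{equation}\label{onzero}
\theta\cdot\Le\Phi(v)=\He(\re B_\lambda)(\partial\varphi_k(v))+O(k)|v|^2
\end{equation}
with $|\lambda|=1$ and a uniform error term. If $s(x)\ne0$, then $d|s|^2$ vanishes on $K_N(x)$ and $|d\log|s|^2|\le C/|s|$. By \eqref{Taylor} and \eqref{chain},
\begin{equation}\label{offzero}
|s(x)|\,\Le(-\log|\Phi|^2)(v)\ge2\He(\re B_\lambda)(\partial\varphi_k(v))-Ck|v|^2,
\end{equation}
where $\lambda=-\overline{s(x)}/|s(x)|$.

Suppose that one of the assertions fails along a sequence $k\to\infty$, with $\delta\to0$ in the case of (i). We may assume that $z$, $\lambda$ and $x$ modulo $\Lambda$ converge. If $s\ne0$ at the limit, then lemma~\ref{Tube} and the proof of proposition~\ref{Transfer}(ii) give a contradiction.

Otherwise take $(n-2N)$-dimensional spaces of vectors $v$ as above, using the offending ones in the case of (i), and let them converge to $S$. At the limit point $K_N\otimes_{\R}\C$ has dimension $2g-2N$, and $\dim\ker\partial F\le n-2g+c$. So $\partial F(S)$ has codimension at most $c$ in $K_N\otimes_{\R}\C$. By lemma~\ref{Generic}(iii), the pullback of $\He(\re B_\lambda)$ to $S$ has $q_0$ positive eigenvalues. Dividing \eqref{onzero} or \eqref{offzero} by $k^2$, we again reach a contradiction.
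\end{proof}

\begin{proof}[Proof of theorem~\ref{Main}]
For $m=1$ take a splitting of type $(q,q)$. For $m\ge2$ put
$$g=\lfloor n/2\rfloor,\qquad c=\lfloor\sqrt n\rfloor,\qquad N=r+m+c,\qquad l=2N .$$
Since $n>64$,
$$q_0\ge\frac{n-1}2-r-m-(2+\sqrt2)\sqrt n\ge q+1 ;$$
in particular $N<g$. Let $b$ be the odd one of $r+c$ and $r+c+1$, and let $a=l-m-b\ge r+c$.

Choose a constant $\tau_k\in\C^g$ so that $kF+\tau_k$ sends into $Y$ a point where $dF$ is surjective. Since $l\ge2m$ and $\tilde s$ is a submersion along $Y$, Thom's theorem gives an arbitrarily small perturbation $\varphi_k$ of $kF+\tau_k$ for which $\Phi$ is admissible. We take the perturbations small enough for \eqref{osc} to hold.

For large $k$, lemma~\ref{Concave} verifies all the hypotheses of proposition~\ref{Remove}, with $q+1$ in place of $q$. This gives $\M$. Its remaining properties follow from proposition~\ref{Lefschetz} below.
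\end{proof}

\begin{proof}[Proof of theorem~\ref{Open}]
Let $\psi$ be a defining function of $D$ on a neighborhood $U$ of $\overline D$. Put $g=6(q+m)$ and $N=m+q+1$. Since $n>Q\ge4g$, we may take $c=1$. Since $q+m\ge3$, we have $q_0\ge q+1$. Let $\varphi_k=kF+\tau_k$, with $\tau_k$ chosen so that $\Phi$ has a zero in $D$ at which $d\Phi$ is surjective.

We first show that the following holds for large $k$.
\begin{itemize}
\item[$(*)$] Let $z\in\overline D$, $\Phi(z)=0$, and let $S\subset\ker\partial\Phi(z)$ have dimension $n-2N-1$. Let $(\eta,\kappa)\ne0$, where either $\kappa=0$, or $\kappa<0$ and $z\in\partial D$. Then $\eta\cdot\Le\Phi+\kappa\Le\psi$ has $q$ positive eigenvalues on $S$.
\end{itemize}
If $|\kappa|\le k^{3/2}|\eta|$, this follows from lemma~\ref{Concave}(i). Otherwise \eqref{onzero} shows that $\eta\cdot\Le\Phi=O(k^{-1/2}|\kappa|)$ on $\ker\partial F\subset\ker\partial\Phi$. The codimension of $S$ in $\ker\partial\Phi$ is at most two. So $\Le\psi$ is uniformly negative on a subspace of $S\cap\ker\partial F$ of dimension $Q-2g-2\ge q$. This proves $(*)$, and we fix such a $k$.

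Write $\Phi=(\Phi',\Phi'')\in\R^{2m}\times\R^{2q+2}$ and put
$$\Psi=(\Phi',\ |\Phi''|^2+\epsilon\psi):U\to\R^{2m+1}.$$
Its zero set is a compact subset of $\overline D$. For small $\epsilon>0$ it contains points where $d\Psi$ is surjective, near the chosen zero of $\Phi$. We claim that for small $\epsilon$ the map $\Psi$ is $q$-concave at all its zeros. For $\theta=(\theta',t)\ne0$ we have
$$\theta\cdot\Le\Psi=\eta\cdot\Le\Phi+\kappa\Le\psi+2t|\partial\Phi''|^2,\qquad\eta=(\theta',2t\Phi''),\quad\kappa=t\epsilon .$$
Take a sequence of counterexamples with $\epsilon\to0$, normalized by $|(\eta,\kappa)|=1$. We may assume that the points, the $(n-2m-1)$-dimensional subspaces and the pairs $(\eta,\kappa)$ converge. The limit point is a zero of $\Phi$. If $\lim\kappa\ne0$, then $\Phi''=O(\epsilon)$ and $\psi=-|\Phi''|^2/\epsilon\to0$, so the limit point lies on $\partial D$.

If $\lim\kappa\le0$, we intersect the subspaces with $\ker\partial\Phi''$ and contradict $(*)$. If $\lim\kappa>0$, then $t\to+\infty$ and $(2t)^{-1}\theta\cdot\Le\Psi\to|\partial\Phi''|^2$. The limit subspace lies in $\ker\partial\Phi'$, and $\dim\ker\partial\Phi\le n-2N+1$. Hence the limit form has rank at least $2q$ on it, which is again a contradiction. A small perturbation now makes $\Psi$ admissible, with $a=m$ and $b=1$, and proposition~\ref{Remove} gives $\M$.

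For the converse, take a component of a thin tube around $\M$ in any Riemannian metric. In local Fermi coordinates it is $\{|\rho|^2<\epsilon\}$, where $\rho$ is a defining map of $\M$. This map is $q$-concave near $\M$. The space $\ker\partial\rho$ is complex tangent to the boundary of the tube, and on it $\Le|\rho|^2=2\rho\cdot\Le\rho$ has $q$ negative eigenvalues.
\end{proof}

\section{Cohomology of $\M$.}\label{Cohomology}

The assertions of theorems \ref{Main} and \ref{Split} that remain follow from the proposition below, whose proof is standard.

\begin{proposition}\label{Lefschetz}
Let $\M$ be a nonempty compact generic $q$-pseudoconcave submanifold of a compact manifold $\G$, and let $\G\setminus\M$ be $(n-r)$-complete, with $r\le q$. Then \eqref{Lef} holds and $(\G,\M)$ is $r$-connected.
\end{proposition}

\begin{proof}
We may assume $r\ge1$. By \cite{AG}, the cohomology of coherent sheaves on $\G\setminus\M$ vanishes in degrees at least $n-r$. Serre duality \cite{Se} gives $H^j_c(\G\setminus\M,\mathcal O(E))=0$ for $j\le r$. From the exact sequence of the closed set $\M$ we obtain
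$$H^j(\G,\mathcal O(E))\cong H^j(\M,\mathcal O(E)|_{\M}),\qquad j<r .$$
Germs of smooth CR functions on a generic $1$-pseudoconcave submanifold extend uniquely to holomorphic germs \cite{BP}. On a $q$-pseudoconcave one, the smooth $\bar\partial_{\M}$-complex is locally exact in degrees $1,\dots,q-1$ \cite{AH}, \cite{N}. This complex of fine sheaves therefore computes $H^j(\M,\mathcal O(E)|_{\M})$ for $j<q$, and \eqref{Lef} follows.

Next, perturb the exhaustion to a Morse function $\rho$ with the same bound on the Levi form. As in lemma~\ref{Tube}, its real Hessian at each critical point has $r+1$ positive eigenvalues. For a regular value $t$, the manifold $\G$ is thus obtained from $\M\cup\{\rho\ge t\}$, up to homotopy, by attaching cells of dimension at least $r+1$. For large $t$ this set lies in a tubular neighborhood of $\M$. So every map $(D^j,S^{j-1})\to(\G,\M)$ with $j\le r$ deforms into $\M$ relative to the boundary.
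\end{proof}

\end{document}
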